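# Finite-size scaling at the critical point of inference in densely connected systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal detection in randomly spread Code Division Multiple Access (CDMA), or equivalently learning in the Ising linear perceptron, has a line of first order transitions ending in a critical point. We determine rigorously how a system of $K$ variables behaves there. The critical window has width $K^{-1/2}$ across the line and $K^{-1/3}$ along it. Inside the window the overlap with the transmitted bits is displaced by $K^{-1/6}X$, where $X$ minimises a quartic polynomial with a Gaussian linear coefficient. All constants are explicit, and at the critical point itself $X$ is the cube root of a Gaussian variable. We obtain the corresponding correction to the minimal bit error rate, and show that a detector which is not given the noise level remains optimal to this order. The proof uses finitely many replicated systems and no ansatz for their correlations.

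## I. Introduction

Inference in a densely connected system is usually described by a few macroscopic variables that are deterministic in the large system limit. This description is least accurate near a critical point, where small differences between samples are strongly amplified. Predicting the performance of a finite receiver there requires the law of these fluctuations.

For CDMA the macroscopic equations were found by Tanaka [1]. Kabashima [2] gave a message passing algorithm that follows them. Neirotti and Saad [3] passed messages between replicated systems and obtained an algorithm that needs no knowledge of the noise level. Iterating its macroscopic equations for the Ising linear perceptron (ILP), they located numerically a first order line ending in a continuous transition. Their simulations near this point showed strong finite size effects.

The leading order theory has since been made rigorous. This includes density evolution [4], the learning of channel parameters during message passing [5], and the optimal error [6–8]. Concentration of the overlap is known after averaging over a perturbation [9], or where the limiting free energy is differentiable [10]. At the critical point such results identify the limit, but neither the size nor the law of the deviations from it.

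The closest earlier work on these deviations is that of Franz, Parisi and Ricci-Tersenghi [11] and of Franz and Parisi [12]. Using perturbative replica field theory, and simulations of XORSAT, they placed similar end points of glassy systems in the universality class of the random field Ising model. Rigorous limit theorems exist for the random field Curie–Weiss model [13], which has an explicit one-dimensional integral representation. The critical overlap law of the Sherrington–Kirkpatrick model was obtained recently [14]; it concerns a transition at zero overlap, on the different scale $K^{-1/3}$.

In this paper we prove the random field picture for the model of [3], with binary spreading, throughout the critical window. We find the limiting overlap law, the $K^{-1/6}$ term of the optimal error rate, and optimality to this order without knowledge of the noise. To our knowledge this is the first proof of such a law at the end point of a first order line in a dense inference problem. The main step is to show that the amount by which the overlap violates the fixed point equation is proportional to the derivative of its log-probability with respect to the noise level.

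Section II defines the model and section III studies the fixed points of message passing. Section IV derives identities valid at every load and noise level. The main result, Theorem 2, is stated and proved in section V. Conclusions follow, and Appendices A–D contain the longer calculations.

## II. Model studied

There are $K$ users and $N$ chips, and $\alpha=N/K$ is the inverse load. The receiver knows the matrix $\mathbf A$ and observes

$$y_\mu=\sum_{k=1}^K A_{\mu k}b_k+\sqrt v\,n_\mu,\qquad A_{\mu k}=s_{\mu k}/\sqrt K .\tag{1}$$

The bits $b_k$ and chips $s_{\mu k}$ are independent uniform signs, and the $n_\mu$ are independent standard Gaussian variables. In the notation of [3], this is the ILP with $v=\sigma_0^2$. After rescaling $\mathbf y$ it is also the CDMA channel, with $v=\alpha\sigma_0^2$.

Posterior averages are denoted by $\langle\cdot\rangle$, and $\mathbf m=\langle\mathbf b\rangle$. The detector $\operatorname{sgn}m_k$ has the smallest possible bit error probability, denoted by $P_b$. Throughout, $Z$ is a standard Gaussian variable, $Q(t)=\Pr(Z>t)$, and $\varphi_s$ is the centred Gaussian density of variance $s$.

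## III. Message passing and its fixed points

The density evolution of [3] is $q^{t+1}=\Phi(\Psi(q^t))$, with

$$\Phi(E)=\mathbb E\tanh(E+\sqrt E\,Z),\qquad \Psi(q)=\frac{\alpha}{v+1-q}.$$

Its fixed points are the zeros of

$$D(r)=r-\Phi(\Psi(r))=v-V_\alpha(\Psi(r)),\qquad V_\alpha(E)=\frac\alpha E-1+\Phi(E).$$

Writing $g(E)=E^2\Phi'(E)$, we have $V_\alpha'=(g-\alpha)/E^2$. Appendix A proves the following.

**Proposition 1.** *The function $g$ has exactly one stationary point $E_c>0$. It satisfies $3<E_c<4$ and $g''(E_c)<0$. Put*

$$\alpha_c=g(E_c),\qquad v_c=V_{\alpha_c}(E_c),\qquad q_c=\Phi(E_c).$$

*Then $D$ has one zero if $\alpha\ge\alpha_c$ and at most three otherwise. It has a triple zero only at $(\alpha_c,v_c)$. Moreover $v_c$ and the constants*

$$\gamma=\frac{|g''(E_c)|E_c^4}{6\alpha_c^3},\qquad c=(1-q_c)(3+q_c)-5\Phi'(E_c)\tag{2}$$

*are positive.*

This is the point located numerically in [3], at $v_c\simeq0.1025$ and $\alpha_c\simeq0.68$. We do not use these numerical values.

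## IV. General formalism

In this section $(\alpha,v)$ ranges over a compact subset of $(0,\infty)^2$. Constants $C$ and error terms are uniform on that set, for large $K$.

### A. Inter-replica correlations

Let $\mathbf b^1,\mathbf b^2,\dots$ be independent samples from the posterior, and put $\nu(\cdot)=\mathbb E\langle\cdot\rangle$. The norm $\|\cdot\|_2$ is that of $L^2(\nu)$. Given $\mathbf A$, the joint density of $\mathbf y$ and $p$ replicas is

$$W_p=2^{-pK}\mathcal Z^{1-p}\prod_{\ell=1}^pP(\mathbf y|\mathbf b^\ell),\qquad \mathcal Z=2^{-K}\sum_{\mathbf b}P(\mathbf y|\mathbf b).$$

Any one replica may be regarded as the transmitted vector, which is Nishimori's identity [15]. Each residual $\boldsymbol\rho^\ell=(\mathbf y-\mathbf A\mathbf b^\ell)/v$ therefore has independent $\mathcal N(0,1/v)$ entries, whatever the matrix. Define

$$R_{\ell\ell'}=\frac{\mathbf b^\ell\cdot\mathbf b^{\ell'}}K,\qquad S_{\ell\ell'}=\frac{\boldsymbol\rho^\ell\cdot\boldsymbol\rho^{\ell'}}K,\qquad T_\ell=S_{\ell\ell}-\frac\alpha v,$$

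and $\bar R=\langle R_{12}\rangle$, $\bar S=\langle S_{12}\rangle$. Each $T_\ell$ is a centred chi-square variable, of size $O(K^{-1/2})$ in every $L^p$.

A superscript $-$ marks the *reduced system*, in which user $K$ is removed and the normalisations are unchanged. After rescaling $\mathbf y$, it is model (1) with $K-1$ users and parameters $(\alpha,v)K/(K-1)$. Our small parameter is

$$\theta=K^{-1}+\nu\big((S_{12}-\bar S)^2\big)+\nu^-\big((S^-_{12}-\bar S^-)^2\big).$$

Fix $L>2\max(\alpha/v)$. Outside $[0,L]$ we redefine $\Phi$ so that it is a smooth bijection of $\mathbb R$, with $\Phi'>0$, that is affine near $\pm\infty$. This does not change $D$ on $[-1,1]$. Put

$$\omega(r)=\Phi'(\Phi^{-1}(r)),\qquad c_1(r)=1-r^2-\omega(r),\qquad c_2(r)=2r(1-r).$$

### B. Identities for the noise

Let $f$ be a symmetric function of $\mathbf b^1,\mathbf b^2$ that may depend on $\mathbf A$ but not on $\mathbf y$. Write $J(f)=\nu(fT_1)$ and $\tilde J(f)=\nu(fT_3)$. Both are at most $CK^{-1/2}\|f\|_2$ in modulus.

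**Lemma 1.** *For such $f$,*

$$\nu\big(f(S_{13}-S_{34})\big)=-\tfrac12\tilde J(f),\qquad \nu\big(f(S_{12}-S_{34})\big)=-J(f)-\tfrac12\tilde J(f).\tag{3}$$

*If $f$ does not depend on $v$, then*

$$\partial_v\nu(f)=K\big[J(f)-\tfrac12\tilde J(f)\big].\tag{4}$$

*For every constant $E$, in both the full and the reduced system,*

$$\nu\big((S_{12}-\bar S)^2\big)\le C\big(K^{-1}+K^{-1/2}\|S_{12}-E\|_2\big).\tag{5}$$

*In particular $\theta\le CK^{-1/2}$.*

*Proof.* We have $\nabla_{\mathbf y}\ln W_p=-\sum_{\ell\le p}\boldsymbol\rho^\ell+(p-1)\langle\boldsymbol\rho\rangle$ and $\operatorname{div}\boldsymbol\rho^\ell=N/v$. The divergences of $f\boldsymbol\rho^1W_2$ and $f\boldsymbol\rho^3W_3$ integrate to zero, so

$$\nu\big(f(T_1+S_{12}-S_{13})\big)=0,\qquad \nu\big(f(T_3+S_{13}+S_{23}-2S_{34})\big)=0.$$

Symmetry of $f$ gives (3). Equation (4) follows from $\partial_v\ln P(\mathbf y|\mathbf b^\ell)=KT_\ell/2$.

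For (5) choose

$$f=S_{12}-\tfrac12(T_1+T_2)-E=\frac\alpha v-E-\frac{|\mathbf A(\mathbf b^1-\mathbf b^2)|^2}{2Kv^2},$$

which does not depend on $\mathbf y$. With $\sigma=\|S_{12}-\bar S\|_2$, the second identity in (3) becomes

$$\sigma^2=\nu\big(T_1(S_{12}-\bar S)\big)-J(f)-\tfrac12\tilde J(f)\le CK^{-1/2}(\sigma+\|f\|_2).$$

This implies (5). ∎

### C. Identities for users and chips

From now on $f$ is a Lipschitz function on $[-1,1]$. Inside averages, $f,\omega,c_1,c_2$ and $\Psi$ are evaluated at $R_{12}$.

**Lemma 2.** *We have $\|R_{12}-\Phi(S_{12})\|_2^2\le C\theta$, and*

$$\nu\big(f[R_{12}-\Phi(S_{12})]\big)=\nu\big(fc_1(S_{12}-S_{34})-fc_2(S_{13}-S_{34})\big)+O\big(\|f\|_\infty\theta+\|f'\|_\infty/K\big).\tag{6}$$

The proof, in Appendix B, is a cavity calculation in the manner of Talagrand [16], centred on the random value $\bar S$. Since $\bar R$ is the posterior mean of $R_{12}$, the lemma gives

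$$\|R_{12}-\bar R\|_2\le\|R_{12}-\Phi(\bar S)\|_2\le C\sqrt\theta.\tag{7}$$

**Lemma 3.** *We have $\nu\big(f(S_{12}-\Psi)\big)=J(f)+O(\|f\|_\infty\theta)$.*

*Proof.* For a variable $A=\pm K^{-1/2}$ with equal probabilities, the trapezoid rule gives

$$\mathbb E[A\chi(A)]=K^{-1}\mathbb E\chi'(A)+O(K^{-2}\|\chi'''\|_\infty).$$

Apply this to $\chi=\nu\big(f\rho^1_\mu(b_k^1-b_k^2)\big)$, viewed as a function of the entry $A_{\mu k}$. We have

$$\partial_{A_{\mu k}}\ln P(\mathbf y|\mathbf b^\ell)=\rho^\ell_\mu b^\ell_k,\qquad \partial_{A_{\mu k}}\rho^\ell_\mu=-b_k^\ell/v.$$

Each derivative of $\chi$ is thus a replica average of $f$ times a polynomial in the $\rho^\ell_\mu$ and $b^\ell_k$. The $\rho^\ell_\mu$ are Gaussian for every matrix, so $\|\chi'''\|_\infty\le C\|f\|_\infty$.

Sum over $\mu,k$, divide by $K$, and use $\mathbf A(\mathbf b^1-\mathbf b^2)=v(\boldsymbol\rho^2-\boldsymbol\rho^1)$. The result is

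$$v\,\nu\big(f(S_{12}-S_{11})\big)=\nu\big(f[(1-R_{12})(T_1-S_{12})-S_{13}(R_{13}-R_{23})]\big)+O(\|f\|_\infty/K).$$

Put $U=v+1-R_{12}$ and symmetrise the last product in replicas 1 and 2:

$$\nu\big(f[US_{12}-\alpha-UT_1]\big)=-\tfrac12\nu\big(f(S_{13}-S_{23})(R_{13}-R_{23})\big)+O(\|f\|_\infty/K).$$

The right side is $O(\|f\|_\infty\theta)$ by (7). Replacing $f$ by $f/U$ proves the lemma. ∎

### D. An equation for the overlap

Define $F(r)=\omega(r)[\Phi^{-1}(r)-\Psi(r)]$. By the mean value theorem, $F/D$ lies between two positive constants and tends to 1 as $(r,\alpha,v)\to(q_c,\alpha_c,v_c)$.

Taylor's formula gives

$$R_{12}-\Phi(S_{12})=\omega\,[\Phi^{-1}(R_{12})-S_{12}]+O\big([R_{12}-\Phi(S_{12})]^2\big).$$

Insert this in (6), evaluate the right side by (3), and add Lemma 3 applied to $\omega f$. We obtain

$$\nu(fF)=-J\big((c_1-\omega)f\big)-\tfrac12\tilde J\big((c_1-c_2)f\big)+O\big(\|f\|_\infty\theta+\|f'\|_\infty/K\big).\tag{8}$$

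**Theorem 1.** *At every load and noise level, including the transitions, $\nu(|D(R_{12})|)\le CK^{-1/2}$.*

*Proof.* Take $f=F/\sqrt{F^2+K^{-1}}$ in (8). Then $|f|\le1$, $\|f'\|_\infty\le C\sqrt K$ and $fF\ge|F|-K^{-1/2}$. Every term on the right of (8) is $O(K^{-1/2})$. ∎

## V. Critical analysis

### A. The scaling law

We parametrise the critical window by

$$\alpha=\alpha_c\big(1-aK^{-1/3}\big),\qquad v=V_\alpha(E_c)+hK^{-1/2}.\tag{9}$$

Let $X_{a,h}$ be the almost surely unique minimiser of

$$x\mapsto\frac\gamma4x^4-\frac a2x^2+(h+\sqrt c\,Z)\,x,\tag{10}$$

with $\gamma$ and $c$ given by (2).

**Theorem 2.** *Let $K\to\infty$, with the parameters in (9) converging to any $(a,h)\in\mathbb R^2$.*

*(i) The variable $K^{1/6}(R_{12}-q_c)$ converges in law to $X_{a,h}$, together with its first two moments. Fluctuations within a sample are smaller: $\|R_{12}-\bar R\|_2=O(K^{-1/3})$. The squared error satisfies*

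$$K^{1/6}\big(|\mathbf b-\mathbf m|^2/K-1+q_c\big)\to-X_{a,h}\quad\text{in law and in expectation.}$$

*(ii) The minimal bit error probability is*

$$P_b=Q(\sqrt{E_c})-\frac{E_c^{3/2}e^{-E_c/2}}{2\sqrt{2\pi}\,\alpha_c}\,\mathbb E[X_{a,h}]\,K^{-1/6}+o(K^{-1/6}).$$

*(iii) Let $\hat{\mathbf m}$ be the posterior mean computed with the estimate $\hat v=|\mathbf y|^2/N-1$ of [3] in place of $v$, and defined arbitrarily if $\hat v\le0$. Then $|\hat{\mathbf m}-\mathbf m|^2/K=O_P(K^{-1/3})$. Given the data, the bit error rate of $\operatorname{sgn}\hat{\mathbf m}$ exceeds the optimal one by $o_P(K^{-1/6})$.*

At the critical point, $X_{0,0}$ has the law of $(\sqrt c\,Z/\gamma)^{1/3}$, with density

$$\frac{3\gamma x^2}{\sqrt{2\pi c}}\exp\Big(-\frac{\gamma^2x^6}{2c}\Big).$$

This density is bimodal and vanishes at the value predicted by density evolution. For $a>0$ the law has a gap, $|x|<\sqrt{a/\gamma}$, between the two phases. For every $a$, the function $h\mapsto\mathbb EX_{a,h}$ is smooth. It describes how the jump and the infinite slope of the limiting error curve are rounded.

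We prove (i) in the rest of this section. Parts (ii) and (iii) are proved in Appendix D. All estimates are uniform for bounded $(a,h)$.

### B. Size of the fluctuations

Write $x=K^{1/6}(R_{12}-q_c)$ and $P_a(x)=\gamma x^3-ax$. In the window, $\Psi(q_c)=E_c+O(K^{-1/2})$ and $\Psi'(q_c)\to E_c^2/\alpha_c$. Integrating

$$E^2V_\alpha'(E)=\alpha_caK^{-1/3}+\tfrac12g''(E_c)(E-E_c)^2+O(|E-E_c|^3)$$

shows that, locally uniformly in $x$,

$$\sqrt K\,F(q_c+K^{-1/6}x)=P_a(x)+h+o(1).\tag{11}$$

At the critical parameters $D$ has a single zero, of order exactly three. Moving to the parameters (9) changes $\Psi(r)$ by $O(K^{-1/2}+K^{-1/3}|r-q_c|)$. Hence, over the whole range of $R_{12}$,

$$\sqrt K\,|D(R_{12})|\ge|x|^3/C-C(1+|x|).$$

Theorem 1 now gives $\nu(|x|^3)\le C$.

By Lemma 2, $\|S_{12}-E_c\|_2\le C(K^{-1/6}+\sqrt\theta)\le CK^{-1/6}$. The reduced system lies in the window too, so it obeys the same bound. Returning to (5), we find

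$$\theta\le CK^{-2/3}.\tag{12}$$

With (7), this proves the bound on $R_{12}-\bar R$.

Define

$$\xi_\ell=\frac{\mathbf m\cdot(\mathbf b^\ell-\mathbf m)}K,\qquad \Delta_{12}=\frac{(\mathbf b^1-\mathbf m)\cdot(\mathbf b^2-\mathbf m)}K.$$

Then

$$\big\langle(R_{12}-\bar R)^2\big\rangle=2\langle\xi_1^2\rangle+\langle\Delta_{12}^2\rangle,\qquad |\mathbf b^1-\mathbf m|^2/K=1-\bar R-2\xi_1.\tag{13}$$

The claim about the squared error therefore follows from the claim about $x$.

### C. The limiting distribution

Take $f=\phi(x)$, with $\phi$ continuously differentiable and of compact support. Since $f(\bar R)$ depends only on the data,

$$J(f)-\tilde J(f)=\nu\big([f(R_{12})-f(\bar R)](T_1-T_3)\big)=O\big(K^{1/6}\sqrt{\theta/K}\big)=O(K^{-2/3}).$$

On the support of $f$, the coefficients in (8) are within $O(K^{-1/6})$ of their values at $q_c$. Also $(3c_1-c_2-2\omega)(q_c)=c$. Equations (8) and (4) thus become

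$$\nu(fF)=-\tfrac c2J(f)+O(K^{-2/3}),\qquad \partial_h\nu(f)=\tfrac12\sqrt K\,J(f)+O(K^{-1/6}).$$

Eliminating $J(f)$ and using (11) gives a closed equation:

$$c\,\partial_h\nu(\phi(x))=-\nu\big(\phi(x)[P_a(x)+h]\big)+o(1).\tag{14}$$

Fix the limiting value of $a$. The laws of $x$ are tight. By (4) they are also Lipschitz in $h$ in total variation, uniformly in $K$ and locally in $h$. Every subsequence therefore has a further subsequence along which they converge, for all $h$, to probability measures $\mu_h$. The first two moments converge as well, and $\mu_h$ satisfies (14) without the error term.

That equation says that $\int\phi(x)\,e^{(P_a(x)+h)^2/2c}\,\mu_h(dx)$ does not depend on $h$. Hence

$$\mu_h(dx)=\varphi_c\big(P_a(x)+h\big)\,\pi(dx)$$

for a measure $\pi$ independent of $h$. Each $\mu_h$ has mass one. By uniqueness of Laplace transforms, the image of $\pi$ under $P_a$ is Lebesgue measure. We have shown:

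> In every subsequential limit, $u=P_a(x)$ has law $\mathcal N(-h,c)$. Given $u$, the root $x$ is drawn from a kernel $k(u,dx)$ that does not depend on $h$.

For $a\le0$ the root is unique, and (i) follows.

### D. Selection of the root

For $a>0$ we must show that $k(u,\cdot)$ is concentrated at the minimiser $\bar x(u)$ of $\gamma x^4/4-ax^2/2-ux$. This is the root that has the sign of $u$ and the largest modulus. The selection is a Maxwell construction, as in [17], and we derive it from the conditional differential entropy $\mathcal H(N,v)$ of $\mathbf y$ given $\mathbf A$.

**Lemma 4.** *With $U=v+1-R_{12}$,*

$$\partial_v\mathcal H=\frac K2\big[\nu(\alpha/U)+O(\theta)\big],\qquad \mathcal H(N+1,v)-\mathcal H(N,v)=\tfrac12\nu\big(\ln(2\pi eU)\big)+O(\theta).$$

The proof is in Appendix C.

Put $M_1=\nu(x)$, $M_2=\nu(x^2)/2$ and $\kappa=E_c^2/(2\alpha_c)$. In the window $U=U_*+hK^{-1/2}-K^{-1/6}x$, where $U_*=\alpha/E_c$. Therefore

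$$\partial_h\mathcal H=\tfrac12E_c\sqrt K+\kappa K^{1/3}[M_1+o(1)].\tag{15}$$

Adding a chip at fixed $h$ lowers $a$ by $K^{-2/3}/\alpha_c$ and raises $v$ by $1/(KE_c)$. By (4), this shift of $v$ changes bounded averages by only $O(K^{-1/2})$. The change in $\mathcal H$ is thus

$$\tfrac12\nu\big(\ln(2\pi eU)+U_*/U\big)+O(K^{-1/2})=C_N+\frac\kappa{\alpha_c}K^{-1/3}[M_2+o(1)],\tag{16}$$

where $C_N$ does not depend on $h$. Here we used $\ln(1+t)+1/(1+t)=1+t^2/2+O(|t|^3)$ and the bound on $\nu(|x|^3)$.

Let $\chi(h)$ be smooth and of compact support. Sum (16) over $N$, integrate against $\chi'$, which removes the $C_N$, and integrate by parts using (15). We get

$$\int\chi\,[M_1(a,h)-M_1(0,h)]\,dh=\int_0^a\!\!\int\chi'\,M_2(a',h)\,dh\,da'+o(1),\tag{17}$$

with $N$ rounded to an integer at each $a'$.

The expected minimum of (10) has $h$-derivative $\mathbb EX_{a,h}$ and $a$-derivative $-\mathbb EX_{a,h}^2/2$. These two moments therefore satisfy (17) exactly. So the differences $d_1=M_1-\mathbb EX$ and $d_2=M_2-\mathbb EX^2/2$ also satisfy (17), and $d_1(0,h)\to0$ by subsection C.

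At any fixed $a'\in[0,a]$, every subsequential limit has the form

$$d_j(h)=\int\varphi_c(u+h)\,\delta_j(u)\,du,\qquad \delta_j(u)=\frac1j\int\big(x^j-\bar x(u)^j\big)\,k(u,dx).$$

The $\delta_j$ are bounded and vanish outside a bounded interval, uniformly in $a'$ and in the subsequence. Because $\bar x(u)$ is the extreme root, $u\,\delta_1(u)\le0$ and $\delta_2(u)\le0$. Consequently

$$\int h\,d_1\,dh=-\int u\,\delta_1\,du\ge0,\qquad \int d_2\,dh=\int\delta_2\,du\le0.\tag{18}$$

Choose $\chi(h)=h$ on $[-H,H]$, with $|\chi'|\le2$ everywhere. By (18) and the Gaussian decay of $d_2$, for each $a'$ we have

$$\limsup_K\int\chi'd_2\,dh\le\varepsilon_H,$$

where $\varepsilon_H\to0$ as $H\to\infty$, uniformly in $a'$. The reverse Fatou lemma in (17) shows that every subsequential limit at $a$ satisfies $\int\chi d_1\,dh\le a\varepsilon_H$. Letting $H\to\infty$ gives $\int h\,d_1\,dh\le0$.

Comparison with (18) forces $\delta_1=0$ almost everywhere. A distribution on the roots whose mean is an extreme root is concentrated at that root. This completes the proof of (i). ∎

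## VI. Conclusions

The continuous transition observed in [3] is a unique, nondegenerate cusp. Near it, optimal inference has the finite size scaling of a mean field ferromagnet in a random field, whose variance $c$ is given in closed form by (2). Sample-to-sample fluctuations, of order $K^{-1/6}$, dominate the posterior fluctuations within a sample. Estimating the noise from the received power costs nothing at this order.

Theorem 2 concerns exact posterior averages. Part (ii) is therefore a lower bound on the error of every algorithm, but we have not shown that message passing attains its $K^{-1/6}$ term. That question remains open, as does the extension to the dual-peaked noise of [3].

## Appendix A: The fixed points

The density of $E+\sqrt EZ$ at $u$ is $e^{u-E/2}\varphi_E(u)$. The heat equation and $\operatorname{sech}''=\operatorname{sech}-2\operatorname{sech}^3$ then give

$$1-\Phi(E)=e^{-E/2}\,\mathbb E\operatorname{sech}(\sqrt EZ),\qquad \Phi'(E)=e^{-E/2}\,\mathbb E\operatorname{sech}^3(\sqrt EZ).$$

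Let $[\cdot]$ denote the average under the density proportional to $\operatorname{sech}^3(u)\,e^{-u^2/2E}$. Differentiation, followed by integration by parts in $u$, yields

$$2Eg'/g=3-E+[u^2]/E=4-E-3[u\tanh u].$$

This is positive for $E\le3$ and negative for $E\ge4$. The derivative of $[u\tanh u]$ is the covariance of $u\tanh u$ and $u^2$, divided by $2E^2$. It is positive, since both functions increase with $|u|$. Hence $2Eg'/g$ has derivative below $-1$, which proves the claims about $E_c$ and shows $\gamma>0$.

The function $V_\alpha$ runs from $+\infty$ to $0$. It is strictly decreasing if $\alpha\ge\alpha_c$, so $v_c>0$. Otherwise it has two turning points. This gives the number of zeros of $D$. A triple zero requires $g=\alpha$ and $g'=0$.

Finally put $d=1-q_c$. At $E=E_c$,

$$d-2\Phi'(E)=E^{-1}e^{-E/2}\,\mathbb E\big[(Z^2-1)\operatorname{sech}(\sqrt EZ)\big]\ge-d/E,$$

so $\Phi'(E_c)\le2d/3$. The number $d$ is the minimal squared error of the scalar channel, and the best linear estimator shows $d\le1/(1+E_c)<1/4$. Thus

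$$c=d(4-d)-5\Phi'(E_c)\ge d\,(4-1/4-10/3)>0.\qquad∎$$

## Appendix B: Adding a user

Let $\mathbf z$ be the last column of $\mathbf A$, and put $\epsilon^\ell=b_K^\ell$. In this appendix $\boldsymbol\rho,R,S,T,\bar S$ and $\langle\cdot\rangle$ refer to the reduced system, evaluated at the same $\mathbf y$.

The full and reduced residuals differ by $\epsilon^\ell\mathbf z/v$. Moreover $|\mathbf z|^2=\alpha$, and the scalar product of $\mathbf z$ with a full residual is $\mathcal N(0,\alpha/v)$. Full and reduced overlaps therefore differ by $O(1/K)$ in every $L^p(\nu)$. Exchanging them is within the errors allowed in Lemma 2.

Let $G$ be a function of $p$ replicas, through the $\epsilon^\ell$ and the reduced overlaps, with $|G|\le M(1+\bar S+\sum_\ell S_{\ell\ell})^j$ for a fixed $j$. Factorising the likelihood gives

$$\nu(G)=\mathbb E^-\mathbb E_{\mathbf z}\left[w\,\frac{\big\langle2^{-p}\sum_{\epsilon}G\exp\sum_{\ell\le p}\epsilon^\ell\zeta^\ell\big\rangle}{\langle\cosh\zeta\rangle^{p-1}}\right],\qquad \zeta^\ell=\mathbf z\cdot\boldsymbol\rho^\ell,\quad w=e^{-\alpha/2v}.\tag{B1}$$

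Here $\mathbb E^-$ averages over data generated by the reduced system.

**Gaussian replacement.** Keeping $w$ fixed, replace the entries of $\mathbf z$ one at a time by $\mathcal N(0,1/K)$ variables. This is Lindeberg's method, used for CDMA in [18]. The first three moments agree.

The fourth derivative in $z_\mu$ is a finite sum of terms of the form (B1), with additional replicas and with $G$ multiplied by a quartic monomial in the $\epsilon^\ell\rho^\ell_\mu$. The denominators are at least one. For both types of entries, $\mathbb Ee^{\mathbf z\cdot\mathbf u}\le e^{|\mathbf u|^2/2K}$. Under $\nu^-$, the $S_{\ell\ell}$ have bounded exponential moments of every fixed order. By Hölder's inequality each replacement costs $O(M/K^2)$, for a total of $O(M/K)$.

**Interpolation.** Define a positive measure $\nu_t$ by (B1), with Gaussian $\mathbf z$, an independent $Z$, and

$$\zeta^\ell=\sqrt t\,\mathbf z\cdot\boldsymbol\rho^\ell+\sqrt{(1-t)\bar S}\,Z,\qquad w=e^{-t\alpha/2v-(1-t)\bar S/2}.$$

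Thus $\nu_1(G)=\nu(G)+O(M/K)$. At $t=0$ the reduced replicas have law $\nu^-$. Given the data, the $\epsilon^\ell$ are independent of them, and are replicas of the scalar channel with signal-to-noise ratio $\bar S$. In particular $\epsilon^1\epsilon^2$ has conditional mean $\Phi(\bar S)$ whenever $\bar S\le L$.

Gaussian integration by parts gives $\partial_t\nu_t(G)=\nu_t(G\Lambda_p)$, where $u_{\ell\ell'}=\epsilon^\ell\epsilon^{\ell'}(S_{\ell\ell'}-\bar S)$ and

$$\Lambda_p=\sum_{\ell<\ell'\le p}u_{\ell\ell'}-(p-1)\sum_{\ell\le p}u_{\ell,p+1}+\binom p2u_{p+1,p+2}+\frac12\sum_{\ell\le p}T_\ell-\frac{p-1}2T_{p+1}.$$

Dropping the denominator in (B1) bounds the weight relative to $\nu^-$ by $\exp\big(\frac p2\sum_\ell S_{\ell\ell}+\frac{p^2}2\bar S\big)$. This is bounded when $\bar S$ and all the $S_{\ell\ell}$ are at most $L$. The complementary event has exponentially small probability, by a chi-square bound, the inequality $\bar S\le\langle S_{11}\rangle$ and Jensen's inequality. Hence

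$$\nu_t(|G|)\le C\nu^-\big(\max_\epsilon|G|\big)+CMe^{-K/C}.$$

Write $\|G\|_-^2=\nu^-(\max_\epsilon G^2)$. Since $\|\Lambda_p\|_-^2\le C\theta$, we obtain

$$|\partial_t\nu_t(G)|\le C\sqrt\theta\,\|G\|_-+CM/K,\qquad |\partial_t^2\nu_t(G)|\le CM\theta.\tag{B2}$$

**First claim of Lemma 2.** Let $Y=R_{12}-\Phi(S_{12})$ and $G=Y[\epsilon^1\epsilon^2-\Phi(S_{12})]$. The users are exchangeable, so $\nu(Y^2)=\nu(G)+O(1/K)$. At $t=0$ the bracket has conditional mean $\Phi(\bar S)-\Phi(S_{12})$. With (B2) this gives

$$\nu(Y^2)\le C\sqrt\theta\,\|Y\|_-+C/K.$$

Applying (B2) to $Y^2$ gives $\|Y\|_-^2\le\nu(Y^2)+C\sqrt\theta\,\|Y\|_-+C/K$. Together these imply

$$\nu(Y^2)+\|Y\|_-^2\le C\theta.\tag{B3}$$

**Second claim.** Take $G=f(R_{12})[\epsilon^1\epsilon^2-\Phi(S_{12})]$. By exchangeability, $\nu(G)$ is the left side of (6) up to the allowed error. Let $r=\Phi(\bar S)$, and write $\simeq$ for equality up to $O(\|f\|_\infty\theta)$. By (B2),

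$$\nu(G)\simeq\nu_0(G)+\nu_0(G\Lambda_2),\qquad \nu_0(G)\simeq-\nu^-\big(f\,\omega(r)(S_{12}-\bar S)\big).$$

In $\nu_0(G\Lambda_2)$ we may replace $\Phi(S_{12})$ by $r$. The terms $T_\ell$ then drop out, because $\epsilon^1\epsilon^2-r$ is centred. The term $u_{34}$ drops out on averaging over replicas 3 and 4. The remaining spin averages are

$$\mathbb E[(\epsilon^1\epsilon^2-r)\epsilon^1\epsilon^2]=1-r^2,\qquad \mathbb E[(\epsilon^1\epsilon^2-r)\epsilon^1\epsilon^3]=r-r^2.$$

Therefore

$$\nu(G)\simeq\nu^-\big(f\,[c_1(r)(S_{12}-S_{34})-c_2(r)(S_{13}-S_{34})]\big).$$

By (B3), $\|R_{12}-r\|_-\le C\sqrt\theta$. So $r$ may be replaced by $R_{12}$ in the coefficients. The resulting observable has $\|\cdot\|_-$ norm $O(\|f\|_\infty\sqrt\theta)$, and (B2) allows us to replace $\nu^-$ by $\nu$. This proves (6). ∎

## Appendix C: Adding a chip

De Bruijn's identity gives $\partial_v\mathcal H=\frac K2\nu(S_{12})$. Lemma 3 with $f=1$ then proves the first formula of Lemma 4.

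For the second, we compare the new observation with a Gaussian variable, as in [6]. The derivative of the entropy with respect to an entry $A_{\mu k}$ is $\nu(b_k^1\rho^2_\mu)$. Its further derivatives are bounded, as in Lemma 3. We may therefore take the new row $\mathbf z$ to have $\mathcal N(0,1/K)$ entries, at a cost $O(1/K)$.

Condition on the old data and put $\bar U=v+1-\bar R$. The variable $y_{N+1}-\mathbf z\cdot\mathbf m$ has second moment $\bar U$. Given $\mathbf z$, its density is

$$p_{\mathbf z}(t)=\big\langle\varphi_v\big(t-\mathbf z\cdot(\mathbf b-\mathbf m)\big)\big\rangle.$$

The entropy increment is thus the expectation of $\frac12\ln(2\pi e\bar U)-\mathrm{KL}(p_{\mathbf z}\|\varphi_{\bar U})$. By (7), $\mathbb E\ln\bar U=\nu(\ln U)+O(\theta)$. It remains to show that the divergence has mean $O(\theta)$.

Call a configuration *good* if $|\xi|\le v/8$. The other configurations have posterior mass $\varepsilon\le C\langle\xi^2\rangle$. Each single configuration has divergence at most $C$ on average over $\mathbf z$. By convexity, the bad configurations contribute $O(\varepsilon)$, and the whole divergence is $O(\varepsilon)$ if $\varepsilon>1/2$.

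Suppose $\varepsilon\le1/2$. Bound the divergence of the good part by its chi-square divergence. Averaged over $\mathbf z$, this equals the mean over good pairs of

$$\mathcal K(\Sigma)=\int\frac{\varphi_\Sigma(t,t)}{\varphi_{\bar U}(t)}\,dt-1,\qquad \Sigma=\begin{pmatrix}\bar U-2\xi_1&\Delta_{12}\\ \Delta_{12}&\bar U-2\xi_2\end{pmatrix},$$

where $\varphi_\Sigma$ is the bivariate Gaussian density.

These matrices lie in the compact convex set where $\Sigma\succeq vI$ and $\Sigma_{\ell\ell}\le\bar U+v/4$. On that set $\mathbf 1^{\mathsf T}\Sigma\mathbf 1\le4\bar U-v$, so

$$\mathbf 1^{\mathsf T}\Sigma^{-1}\mathbf 1\ge\frac4{4\bar U-v}>\frac1{\bar U}.$$

Hence $\mathcal K$ is smooth there, with uniformly bounded derivatives, and $\mathcal K(\bar UI)=0$.

Expand $\mathcal K$ about $\bar UI$. The linear term is bounded and has mean zero under the full posterior. Its mean over good pairs is therefore $O(\varepsilon)$. The remainder has mean $O(\langle\xi_1^2+\Delta_{12}^2\rangle)$. Equations (7) and (13) finish the proof. ∎

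## Appendix D: The error rate and the unknown noise level

**Proof of Theorem 2(ii).** We use the notation of Appendix B, with the original binary column. The likelihood ratios of $b_K=\pm1$ relative to the reduced system are $\Omega_\pm=e^{-\alpha/2v}\langle e^{\pm\zeta}\rangle$. Hence

$$P_b=\tfrac12\mathbb E^-\mathbb E_{\mathbf z}\min(\Omega_+,\Omega_-).$$

Put $\bar\zeta=\langle\zeta\rangle$ and $\eta_1=\boldsymbol\rho^1\cdot\langle\boldsymbol\rho\rangle/K-\bar S$. Since $0\le t^2/2-\ln\cosh t\le t^4/12$, exponential moments in $\mathbf z$ agree with their Gaussian values up to errors of mean $O(1/K)$. To that accuracy,

$$\mathbb E_{\mathbf z}\big(\Omega_\pm-e^{\pm\bar\zeta-\bar S/2}\big)^2=e^{\bar S}\big\langle e^{(T_1+T_2)/2+S_{12}-\bar S}-2e^{T_1/2+\eta_1}+1\big\rangle.$$

The constant and linear terms in the expansion of the exponentials cancel. The mean of this expression is therefore $O(\theta)$, and

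$$P_b=\tfrac12\mathbb E^-\mathbb E_{\mathbf z}\,e^{-|\bar\zeta|-\bar S/2}+O(K^{-1/3}).$$

By Chebyshev's inequality, the event $\bar S<E_c/2$ has probability $O(K^{-1/3})$. Outside it, the Berry–Esseen theorem bounds the Kolmogorov distance between $\bar\zeta$ and $\mathcal N(0,\bar S)$ by $CK^{-3/2}\sum_\mu|\langle\rho_\mu\rangle|^3$, whose mean is $O(K^{-1/2})$. Since $\frac12e^{-E/2}\,\mathbb Ee^{-\sqrt E|Z|}=Q(\sqrt E)$, we get

$$P_b=\mathbb E^-Q(\sqrt{\bar S})+O(K^{-1/3}).$$

The reduced system has the same limiting $(a,h)$. Section V B, Lemma 3 with $f=1$, and part (i) give

$$\mathbb E^-(\bar S-E_c)^2=O(K^{-1/3}),\qquad \mathbb E^-(\bar S-E_c)=\frac{E_c^2}{\alpha_c}K^{-1/6}\,\mathbb EX_{a,h}+o(K^{-1/6}).$$

A first order expansion of $Q(\sqrt E)$ at $E_c$ proves (ii).

The same estimates show that $\Omega_\pm$ converge jointly in law to $e^{\pm\sqrt{E_c}Z-E_c/2}$, with bounded second moments. Under the true model, therefore,

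$$\Pr(|m_K|\le\delta)\to\Pr\big(|\tanh(E_c+\sqrt{E_c}Z)|\le\delta\big).\tag{D1}$$

**Proof of Theorem 2(iii).** We return to the full system. The $y_\mu$ are independent, with variance $1+v$ and bounded fourth moments. Thus $\hat v-v=O_P(K^{-1/2})$.

The posterior computed with $\hat v$ has density $\mathcal L\propto e^{\lambda\sqrt KT}$ relative to the true posterior, where

$$\lambda=\tfrac12\sqrt K\,v^2\,(1/v-1/\hat v)=O_P(1).$$

Every fixed exponential moment of $\sqrt K|T|$ is bounded under $\nu$. By Jensen's inequality, $\langle\mathcal L^2\rangle\le\langle e^{2|\lambda|\sqrt K|T|}\rangle^2=O_P(1)$. Equations (7), (12) and (13) then give

$$|\hat{\mathbf m}-\mathbf m|^2/K=\langle\mathcal L_1\mathcal L_2\Delta_{12}\rangle\le\langle\mathcal L^2\rangle\,\langle\Delta_{12}^2\rangle^{1/2}=O_P(K^{-1/3}).$$

Given the data, the excess bit error rate is $K^{-1}\sum_k|m_k|$, summed over the users on which the two decisions differ. For those users $|m_k|\le|\hat m_k-m_k|$. Let $F_\delta$ be the fraction of users with $|m_k|\le\delta$. The excess is then at most

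$$\Big(F_\delta\,\frac{|\hat{\mathbf m}-\mathbf m|^2}K\Big)^{1/2}+\frac{|\hat{\mathbf m}-\mathbf m|^2}{\delta K}.$$

By (D1), $\lim_K\mathbb EF_\delta$ tends to zero with $\delta$. Letting $K\to\infty$ and then $\delta\to0$ shows that the excess is $o_P(K^{-1/6})$. ∎

## References

1. T. Tanaka, IEEE Trans. Inf. Theory **48**, 2888 (2002).
2. Y. Kabashima, J. Phys. A **36**, 11111 (2003).
3. J. P. Neirotti and D. Saad, *Inference by replication in densely connected systems*, arXiv:0707.1217.
4. M. Bayati and A. Montanari, IEEE Trans. Inf. Theory **57**, 764 (2011).
5. U. S. Kamilov, S. Rangan, A. K. Fletcher and M. Unser, IEEE Trans. Inf. Theory **60**, 2969 (2014).
6. G. Reeves and H. D. Pfister, arXiv:1607.02524.
7. J. Barbier, M. Dia, N. Macris and F. Krzakala, arXiv:1607.02335.
8. J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, arXiv:1708.03395.
9. J. Barbier, arXiv:1904.02808.
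10. H.-B. Chen and V. Issa, arXiv:2501.08786.
11. S. Franz, G. Parisi and F. Ricci-Tersenghi, *Glassy critical points and random field Ising model*, arXiv:1203.4849.
12. S. Franz and G. Parisi, *Universality classes of critical points in constrained glasses*, arXiv:1307.4955.
13. J. M. G. Amaro de Matos and J. F. Perez, J. Stat. Phys. **62**, 587 (1991).
14. H. Du and B. Huang, arXiv:2608.08752.
15. H. Nishimori, *Statistical Physics of Spin Glasses and Information Processing*, Oxford University Press (2001).
16. M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. I, Springer (2011).
17. C. Méasson, A. Montanari and R. Urbanke, IEEE Trans. Inf. Theory **54**, 5277 (2008).
18. S. B. Korada and A. Montanari, IEEE Trans. Inf. Theory **57**, 2440 (2011).
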